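\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Algebraic Geometry over Metabelian Lie Algebras:\\ Arbitrary Field Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{expl}{Example}[section]

\newcommand{\ucl}{\mathrm{ucl}}
\newcommand{\Gucl}{G\text{-}\mathrm{ucl}}
\newcommand{\Fucl}{F\text{-}\mathrm{ucl}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\maketitle

\begin{abstract}
Daniyarova, Kazachkov and Remeslennikov described the universal closure of a free metabelian Lie algebra $F_r$ over a finite field and proved that its universal theory is decidable. We treat an arbitrary finitely generated metabelian Lie algebra $G$ over an arbitrary field $k$ and determine:
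\begin{enumerate}
\item the finitely generated algebras in the universal closure of $G$, with and without constants;
\item the Turing degree of the universal theory of $G$ with constants, for computable $k$;
\item when the elementary theory of an infinite dimensional $G$ is decidable: this happens exactly when $k$ is finite.
\end{enumerate}
For $F_r$ we also give axioms and show that its existential theory is polynomial time equivalent to Hilbert's tenth problem over $k$. Over an infinite field the affine space $F_r^n$ has dimension $n(n+1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is algebraic geometry over a finitely generated metabelian Lie algebra $G$ with an arbitrary ground field $k$. The basic example is the free metabelian Lie algebra $F=F_r$ of finite rank $r\ge2$. For finite $k$, Daniyarova, Kazachkov and Remeslennikov \cite{DKR1,DKR2} axiomatised the universal closure of $F$, both in the language $L$ of Lie algebras and in the language $L_F$ with constants. They also described its finitely generated members and proved that the universal theory is decidable. As they explain, their axioms depend on the finiteness of $k$. Later Daniyarova \cite{Dan} axiomatised the universal class of metabelian Lie $U$-algebras and related its finitely generated members to projective varieties over $k$.

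Section \ref{sec:2} contains our main tool. Following \cite{DKR2}, we split a system of equations into a linear part and a module part. We then apply Hermann's degree bounds, which are uniform in the linear part. Over an infinite field this shows that every algebraic set has a dense subset lying in a finite dimensional space. In Section \ref{sec:3} we introduce two collections $\Psi$ and $\Psi'$ of universal axioms and study their models.

The main results are stated in Section \ref{sec:4} (Theorems \ref{thm:struct}--\ref{thm:elem}). In brief:
\begin{itemize}
\item Over an infinite field, the finitely generated algebras in the universal closure of $G$ are the finitely generated subalgebras of the algebras $G\otimes k(X)$, where $X$ is an irreducible algebraic set over $k$. Over a finite field, module extensions of $G$ take the place of $G\otimes k(X)$.
\item The collection $\Psi'$ axiomatises the universal closure of $F$ in $L_F$ over every field, and $\Psi$ does so in $L$ over every infinite field.
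\item In either language, the existential theory of $F$ is polynomial time equivalent to the compatibility problem for polynomial equations over $k$. For general $G$ and computable $k$, the universal theory with constants is Turing equivalent to that of a finite dimensional commutative $k$-algebra.
\item Over a finite field the whole elementary theory of $G$ is decidable. Over an infinite field, if $G$ is infinite dimensional, already the $\forall\exists$-theory with constants is undecidable.
\end{itemize}
The statement about $\Psi$ (Theorem \ref{thm:L}) is close to \cite{Dan}. We include it with a short proof for completeness and claim no priority for it.

Section \ref{sec:5} gives two applications over infinite fields:
\begin{itemize}
\item a parametrisation of all irreducible algebraic sets over $G$;
\item sharp bounds for dimension over $F$. In particular $\dim F^n=n(n+1)$, whereas over a finite field $\dim F^n=n$ by \cite{DKR2}.
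\end{itemize}

\section{Elements of Algebraic Geometry over Metabelian Lie Algebras}\label{sec:2}

\subsection{General Case}

Throughout, $G\ne0$ is a finitely generated metabelian Lie algebra over $k$. Brackets are left-normed, and $A'$ is the derived algebra of $A$. The language $L$ has the Lie ring operations and a unary symbol for multiplication by each element of $k$. The language $L_G$ also has constants for the elements of $G$. A \emph{$G$-algebra} is a Lie algebra with a designated copy of $G$, and a \emph{$G$-homomorphism} fixes this copy pointwise. We write $\ucl(G)$ and $\Gucl(G)$ for the classes of models of the universal theory of $G$ in $L$ and in $L_G$.

An \emph{algebraic set} $Y\subseteq G^n$ is the solution set of a system of equations in $L_G$. Algebraic sets form a sub-basis of closed sets for the Zariski topology. The \emph{coordinate algebra} $\Gamma(Y)$ consists of the functions $Y\to G$ given by terms of $L_G$. We use the following known facts. Finitely generated metabelian Lie algebras are finitely presented in the metabelian variety \cite[\S2.2]{DKR1}. Every system over $G$ in finitely many unknowns is equivalent to a finite subsystem, and the coordinate algebras of irreducible algebraic sets are the finitely generated algebras in $\Gucl(G)$ \cite[\S2]{DKR2}.

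A family of homomorphisms $A\to G$ \emph{discriminates} $A$ if for every finite set of non-zero elements of $A$ some member of the family kills none of them. If a finite union of families discriminates $A$, then so does one of these families.

\begin{lem}\label{lem:disc}
A finitely generated algebra ($G$-algebra) $A$ lies in $\ucl(G)$ (in $\Gucl(G)$) if and only if the homomorphisms ($G$-homomorphisms) $A\to G$ discriminate $A$.
\end{lem}
\begin{proof}
If $A$ lies in the universal closure, it is metabelian. Its defining relations together with finitely many inequations give an existential sentence true in $A$, and hence in $G$. Conversely, a discriminating family transfers every true existential sentence from $A$ to $G$.
\end{proof}

Put $M=G'$ and let $a_1,\dots,a_r$ be a basis of $G$ modulo $M$. Then $M$ is a finitely generated module over $R=k[t_1,\dots,t_r]$, with $zt_i=[z,a_i]$. For $u\in\sum\alpha_ia_i+M$ write $\bar u=\sum\alpha_it_i$. Fix module generators $m_1,\dots,m_q$ of $M$ which include all $[a_i,a_j]$. Let $R_{\le d}$ be the space of polynomials of degree at most $d$, and put
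\[
G_{\le d}=\sum_i ka_i+\sum_j m_jR_{\le d}.
\]
Then $[G_{\le d},G_{\le d}]\subseteq G_{\le d+1}$. Constants are written as terms in the $a_i$ and $m_j$. In the length of a formula each scalar counts as one symbol.

Every point of $G^n$ is uniquely $\alpha a+y$, where $\alpha$ is an $n\times r$ matrix over $k$ and $y\in M^n$. For a term $f$ of length at most $\ell$, induction gives
\begin{equation}\label{eq:split}
f(\alpha a+y)=f(\alpha a)+\sum_i y_if_{i,\alpha},\qquad
f(\alpha a)\in G_{\le\ell},\quad f_{i,\alpha}\in R_{\le\ell}.
\end{equation}
So for fixed $\alpha$ a system $S$ becomes a linear system $S_\alpha$ in the module $M$. It is inconsistent if $f(\alpha a)\notin M$ for some $f\in S$.

We need the following theorem of Hermann \cite{Her}, in the form proved in \cite[\S3]{Asch}. \emph{Consider $m$ linear equations over $R$ whose coefficients and right-hand sides have degree at most $e\ge1$. If they have a solution, they have one of degree at most $(2me)^{2^r}$. The solution module of the homogeneous system is generated by solutions satisfying the same bound.} When $k$ is computable, this reduces the solution of linear systems in finitely presented $R$-modules to linear algebra over $k$.

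\begin{lem}\label{lem:bound}
There is an integer $c=c(G)$ with the following property. Let $S$ be a system of length at most $\ell$, let $d=(c\ell^2)^{2^r}$, and let $h_1,\dots,h_s$ be terms of any length. Suppose that $S=0$, $h_1\ne0,\dots,h_s\ne0$ has a solution in $G$.
\begin{enumerate}
\item If $k$ is infinite, there is a solution in $G_{\le d}$.
\item If $k$ is finite and $M$ is torsion free, there is a solution in $G_{\le d+s}$.
\end{enumerate}
In both cases a satisfiable quantifier-free formula of length at most $\ell$ is satisfiable in $G_{\le d+\ell}$.
\end{lem}
\begin{proof}
Let $\alpha$ be the linear part of the given solution. Write $M=R^q/U$, where $U$ has generators of degree at most $c_0$. Using extra unknowns for the coefficients of these generators, lift $S_\alpha$ to at most $q\ell$ equations over $R$ of degree at most $\ell+c_0$. Take $c=2q(1+c_0)$. By Hermann's theorem, the solutions of $S$ with linear part $\alpha$ form a coset $p+H$, where $p$ and generators $z_j$ of the submodule $H\subseteq M^n$ lie in $(G_{\le d})^n$.

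By (\ref{eq:split}), $h_i(p+z)=h_i(p)+\lambda_i(z)$ with an $R$-linear map $\lambda_i:H\to M$. If $\lambda_i=0$, then $h_i$ is a non-zero constant on $p+H$ and may be ignored. Otherwise $\lambda_i(z_j)\ne0$ for some $j$.

In case 1, the zero set of each $h_i$ in the affine space $p+\sum kz_j$ is empty or a proper affine subspace. Finitely many such sets do not cover the space.

In case 2, put $W=\sum z_jR_{\le s}$. Then $\dim\lambda_i(W)>s$, so $h_i$ vanishes on a proportion at most $2^{-s-1}$ of the finite set $p+W$. Again the zero sets do not cover it.

For the last assertion, keep the truth values of all atomic subformulas.
\end{proof}

\subsection{The Ring of Scalars}

Let $Z$ be the centre of $G$. The \emph{centroid} of $G$ is the ring of linear maps $\phi:G\to G$ such that $\phi[u,v]=[\phi u,v]=[u,\phi v]$. Denote its image in $\End(G/Z)$ by $C=C(G)$. This is the zero ring when $G$ is abelian. The use of such rings goes back to Myasnikov \cite{Mya}, and the formulas below follow \cite{GMO}.

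\begin{lem}\label{lem:scalars}
The $k$-algebra $C$ is commutative and finite dimensional. It acts on $G/Z$ and $M$ so that the natural map $M\to G/Z$ is $C$-linear and the bracket $G/Z\times G/Z\to M$ is $C$-bilinear. The ring $C$ is interpretable in $G$ by quantifier-free formulas of $L_G$. The set $M$ and the action of $C$ on it are existentially definable.
\end{lem}
\begin{proof}
An element of the centroid preserves $Z$ and $M$, and it kills $M$ exactly when it maps $G$ into $Z$. This gives the actions, both of them faithful. Commutativity follows from $\phi\psi[u,v]=[\phi u,\psi v]=\psi\phi[u,v]$.

Let $g_1,\dots,g_l$ generate $G$. The centroid is the endomorphism ring of the adjoint module, which is also generated by the $g_i$. So $\phi$ is determined by $h=(\phi g_1,\dots,\phi g_l)$. If $\phi(G)\subseteq M$, then $[\phi u,a_i,a_j]=[u,a_i,\phi a_j]=0$. Thus $\phi(G)$ lies in the submodule of $M$ killed by all $t_it_j$, which is finite dimensional since $M$ is Noetherian. Hence the map from the centroid to $\End(G/M)$ has finite dimensional kernel, and $\dim C<\infty$.

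The tuples $h$ which occur are those satisfying all module relations between the $g_i$. These are equations in $h$, and finitely many of them suffice. Tuples $h,h'$ represent the same element of $C$ if and only if $[h_i-h'_i,g_j]=0$ for all $i,j$. Addition is coordinatewise, and $h''$ represents the product of $h$ and $h'$ if and only if $[h''_i,g_j]=[h_i,h'_j]$ for all $i,j$. Finally, $M=\sum[G,g_i]$, and $\phi$ sends $\sum[u_i,g_i]$ to $\sum[u_i,h_i]$.
\end{proof}

\subsection{The Case of $F_r$}

Let $a_1,\dots,a_r$ be a free base of $F$. We use the standard Magnus--Shmel'kin model \cite{Shm}. Define $\partial:R^r\to R$ by $\partial(f_1,\dots,f_r)=\sum f_it_i$. Then
\[
F=\{u\in R^r:\ \partial u\text{ is a linear form}\},\qquad
\bar u=\partial u,\qquad [u,v]=u\bar v-v\bar u,
\]
and the $a_i$ are the standard basis vectors. The module $F'=\ker\partial$ is torsion free, and the elements $w_j=[a_j,a_1]$, $2\le j\le r$, are linearly independent over $R$. Put $w=w_2$.

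\begin{lem}\label{lem:free}
The centraliser of $u\ne0$ in $F$ is $F'$ if $u\in F'$, and $ku$ otherwise. Moreover $C(F)=k$. Given parameters $u_1,u_2$ with $[u_1,u_2,u_1,u_2]\ne0$, the set $F'$, the field $k$ and its action on $F$ are interpreted by systems of equations, uniformly in the parameters.
\end{lem}
\begin{proof}
The case $u\in F'$ is clear. Let $u\notin F'$ and $h\bar u=u\bar h$. The terms of degree one give $h(0)\bar u=u(0)\bar h$ with $u(0)\ne0$. So $\bar h=\gamma\bar u$ for some $\gamma\in k$, and then $h=\gamma u$. In particular an element $\phi$ of the centroid multiplies each $a_i$ by a scalar. These scalars agree, because $[\phi a_i,a_j]=[a_i,\phi a_j]$.

The condition on the parameters says that $u_1,u_2\notin F'$ and $[u_1,u_2]\ne0$. Then $F'$ is the centraliser of $[u_1,u_2]$. The solutions $(h,h')$ of
\[
[h,u_1]=0,\qquad [h',u_2]=0,\qquad [h,u_2]=[u_1,h']
\]
are the pairs $(\gamma u_1,\gamma u_2)$, $\gamma\in k$. Addition is coordinatewise, and $\gamma_1\gamma_2=\gamma_3$ is expressed by $[h_1,h_2']=[h_3,u_2]$. Since $ku_1\cap ku_2=0$, the relation $v=\gamma u$ is expressed by $[v,u_1]=[u,h]$ and $[v,u_2]=[u,h']$.
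\end{proof}

\section{Universal Axioms and the $\Psi$-Algebras}\label{sec:3}

By a \emph{$k$-variety} we mean a non-empty irreducible Zariski closed subset $X$ of some $k^m$. Only points with coordinates in $k$ are considered. We write $k[X]$ for the domain of polynomial functions on $X$ and $k(X)$ for its field of fractions.

For $f\in k[T_1,\dots,T_n]$, let $[y,z]\cdot f(x)$ be the Lie term obtained by letting $T_i$ act on $[y,z]$ as right multiplication by $x_i$. All variables below are universally quantified. The first two axioms are taken from \cite{DKR2}, and the third is written for every polynomial $f$:
\begin{align*}
\Psi1:&\quad [[x_1,x_2],[x_3,x_4]]=0,\\
\Psi2:&\quad x\ne0\wedge[x,y]=0\wedge[x,z]=0\ \to\ [y,z]=0,\\
\Psi3:&\quad [y,z]\ne0\wedge[y,z]\cdot f(x)=0\ \to\ [y',z']\cdot f(x)=0.
\end{align*}

The next series is used only for infinite $k$. Let $f_1,\dots,f_m,g\in k[T_1,\dots,T_n]$ be such that $g$ vanishes on every subspace $k\xi$, $\xi\in k^n$, on which all the $f_i$ vanish. Write
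\[
\Psi4:\quad \bigwedge_i\,[y,z]\cdot f_i(x)=0\ \to\ [y,z]\cdot g(x)=0.
\]

Its counterpart in $L_F$ is used for every $k$. Let $S$ be a finite system over $F$ in $x_1,\dots,x_n$. Let $g\in k[t_1,\dots,t_r,T_1,\dots,T_n]$ be such that $g(t,\alpha t)=0$ in $R$ whenever the module system $S_\alpha$ is consistent. Write
\[
\Psi'4:\quad S(x)=0\ \to\ w\cdot g(a,x)=0.
\]
By Hermann's theorem, the condition on $S$ and $g$ is an explicit universal statement about the field $k$. The case $g=1$ plays the role of the series $\Phi'7$ of \cite{DKR2}.

\begin{defn}
A \emph{$\Psi$-algebra} is a Lie algebra satisfying $\Psi1$--$\Psi4$. A \emph{$\Psi'$-algebra} is an $F$-algebra satisfying $\Psi1$--$\Psi3$ and $\Psi'4$.
\end{defn}

\begin{lem}\label{lem:true}
The algebra $F$ is a $\Psi'$-algebra. If $k$ is infinite, it is a $\Psi$-algebra.
\end{lem}
\begin{proof}
Axiom $\Psi1$ is clear and $\Psi2$ follows from Lemma \ref{lem:free}. Since $[y,z]\cdot f(x)=[y,z]f(\bar x)$ and $F'$ is torsion free, $\Psi3$ and $\Psi'4$ hold. In $\Psi4$ we may assume $[y,z]\ne0$. Then the $f_i$ vanish on the image of the linear map $\bar x:k^r\to k^n$, and hence so does $g$. As $k$ is infinite, $g(\bar x)=0$.
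\end{proof}

Let $A$ be a non-abelian algebra satisfying $\Psi1$--$\Psi3$, and let $N$ be the centraliser of $A'$ in $A$. For $u\in A$ let $\bar u$ be the operator $z\mapsto[z,u]$ on $N$, and let $D$ be the unital $k$-algebra generated by these operators. For $A=F$ we get $N=F'$ and $D=R$.

\begin{lem}\label{lem:domain}
The ideal $N$ is abelian, and $\bar u=0$ exactly when $u\in N$. The ring $D$ is a commutative domain and $N$ is a torsion free $D$-module. Let $E$ be the field of fractions of $D$, put $N_E=N\otimes_DE$, and fix $b\notin N$. Then the linear map $\delta:A\to N_E$, $\delta(u)=[u,b]\,\bar b^{-1}$, is the identity on $N$ and satisfies
\begin{equation}\label{eq:delta}
\delta[u,v]=\delta(u)\bar v-\delta(v)\bar u.
\end{equation}
\end{lem}
\begin{proof}
By $\Psi1$ we have $A'\subseteq N$, and by $\Psi2$ the ideal $N$ is abelian. So $N\ne A$, and $\bar u=0$ exactly for $u\in N$. The Jacobi identity shows that $D$ is commutative. The operator $\bar b$ is injective, since otherwise $\Psi2$ would make $b$ commute with $N$.

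Suppose that $zf=0$, where $0\ne z\in N$ and $f\in D$. Then $[z,b]\ne0$ and $[z,b]f=0$, so $A'f=0$ by $\Psi3$. Hence $Nf\bar b=[N,b]f=0$ and $f=0$. Thus every non-zero element of $D$ is injective on $N$. Formula (\ref{eq:delta}) is the Jacobi identity $[u,v,b]=[u,b,v]-[v,b,u]$ divided by $\bar b$.
\end{proof}

By (\ref{eq:delta}), $\delta$ maps the subalgebra generated by $u_1,\dots,u_n$ into $\sum\delta(u_i)D$. If the $u_i$ generate $A$, then the $\bar u_i$ generate $D$ and the $\delta(u_i)$ span $N_E$.

\begin{lem}\label{lem:Psi}
Let $k$ be infinite. Every finitely generated $\Psi$-algebra $A$ embeds in $F\otimes k(X)$ for some $k$-variety $X$.
\end{lem}
\begin{proof}
If $A$ is abelian, it embeds in $F'$. Otherwise let $u_1,\dots,u_n$ generate $A$ and write $D=k[T]/P$, where $T_i\mapsto\bar u_i$. Let $X$ be the union of the subspaces $k\xi$ on which $P$ vanishes. It is the zero set of the homogeneous components of the elements of $P$. By $\Psi4$, applied to generators of $P$, every polynomial vanishing on $X$ lies in $P$. So the prime $P$ is the ideal of the cone $X$. Hence $X$ is a $k$-variety, $E=k(X)$, and $D=k[X]$ is graded with all $\bar u$ in degree one. The rule $\bar u\mapsto\bar ut_1$ therefore extends to an embedding $\sigma:D\to E[t_1]$.

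The finitely generated torsion free module $\sum\delta(u_i)D$ embeds in some $D^s$. Let $\delta_1,\dots,\delta_s:A\to D$ be the resulting coordinates of $\delta$. Regarding $\bar u$ as a scalar in $E$, put
\[
\iota(u)=\bar u\,a_1+\sum_jw\,t_2^j\,\sigma(\delta_j(u))\in F\otimes E.
\]
By (\ref{eq:delta}) this is a homomorphism. If $\iota(u)=0$, then $\bar u=0$ and $\delta(u)=0$, so $u=0$.
\end{proof}

\begin{lem}\label{lem:Psi'}
Over any field, a finitely generated $\Psi'$-algebra $A$ is discriminated by $F$-homomorphisms to $F$. Moreover, $w_2,\dots,w_r$ are linearly independent in $N_E$.
\end{lem}
\begin{proof}
Present $A$ as a metabelian $F$-algebra by generators $u_1,\dots,u_n$ and a finite system of relations $S$. The solutions of $S$ in $F$ correspond to the $F$-homomorphisms $\phi:A\to F$. Each $\phi$ induces a homomorphism $\phi_*:D\to R$, defined by $\phi(wf)=w\phi_*(f)$. It sends $\bar u$ to $\overline{\phi u}$. Hence $\phi(N)\subseteq F'$ and $\phi(zf)=\phi(z)\phi_*(f)$ for $z\in N$.

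If $f=g(\bar a,\bar u)\in D$ is killed by every $\phi_*$, then $S$ and $g$ give an axiom of the series $\Psi'4$. So $wf=0$ and $f=0$. Since $D$ is a domain, it follows that
\begin{itemize}
\item[$(*)$] for any finite set of non-zero elements of $D$, some $\phi_*$ kills none of them.
\end{itemize}
As the $w_j$ are independent over $R$, property $(*)$ shows that they are independent over $D$.

Let $v_1,\dots,v_m\in A$ be non-zero. Replacing $v_i$ by $[w,v_i]$ when $v_i\notin N$, we may assume that all $v_i$ lie in $N$. Take $b=a_1$ in Lemma \ref{lem:domain}, and let $W$ be the $E$-span of $w_2,\dots,w_r$. Then $\delta(F)\subseteq W$. For each $v_i\in W$ write
\[
v_if_i=\sum_jw_jf_{ij},\qquad f_i,f_{ij}\in D,
\]
with some $f_{ij}\ne0$. The field $E$ contains $R$ and so is infinite. Hence there is an $E$-linear map $\lambda:N_E\to E$ which vanishes on $W$ and at no $v_i\notin W$. After clearing denominators we have $\lambda\delta(u_j)\in D$ for all $j$, and so $\lambda\delta(A)\subseteq D$.

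By $(*)$, choose $\phi$ so that $\phi_*$ kills no non-zero element among the $f_{ij}$ and $\lambda(v_i)$. For $z\in F'$ put
\[
\phi_z(u)=\phi(u)+z\,\phi_*(\lambda\delta(u)).
\]
By (\ref{eq:delta}) this is an $F$-homomorphism. If $v_i\in W$, then $\phi_z(v_i)=\phi(v_i)$, which is non-zero because $\phi(v_i)\phi_*(f_i)=\sum w_j\phi_*(f_{ij})\ne0$. If $v_i\notin W$, then $\phi_z(v_i)=0$ for at most one $z$. Since $F'$ is infinite, some $\phi_z$ kills none of the $v_i$.
\end{proof}

\section{Theorems on Universal Closures}\label{sec:4}

\subsection{Formulation of Main Results}

When $k$ is finite, fix a submodule $M_1$ of finite index in $M$ which has no non-zero finite submodule. By the Artin--Rees lemma we may take $M_1=MI^j$ for large $j$, where $I$ is the annihilator of the largest finite submodule of $M$. Let $G\ltimes M_1^s$ be the split extension of $G$ by the direct sum of $s$ copies of the module $M_1$.

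\begin{thm}\label{thm:struct}
Let $G$ be a finitely generated metabelian Lie algebra over any field $k$. A finitely generated algebra $A$ lies in $\ucl(G)$ if and only if it embeds in
\begin{itemize}
\item $G\otimes_kk(X)$ for some $k$-variety $X$, when $k$ is infinite;
\item $G\ltimes M_1^s$ for some $s$, when $k$ is finite.
\end{itemize}
The same holds for $G$-algebras, $\Gucl(G)$ and $G$-embeddings.
\end{thm}

For $G=F$ and finite $k$ we may take $M_1=F'$, and we recover the embedding theorem of \cite{DKR2}.

\begin{thm}\label{thm:L}
Over an infinite field, $\ucl(F_r)$ is the class of $\Psi$-algebras, for every $r\ge2$.
\end{thm}

\begin{thm}\label{thm:LF}
Over any field, $\Fucl(F)$ is the class of $\Psi'$-algebras.
\end{thm}

The remaining results concern algorithms. By \emph{Hilbert's tenth problem over $k$} we mean the compatibility problem over $k$ for finite systems of polynomial equations with coefficients in $k$.

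\begin{thm}\label{thm:poly}
For any field $k$ and fixed $r\ge2$, the following problems reduce to one another in polynomial time:
\begin{enumerate}
\item truth in $F_r$ of existential sentences of $L$;
\item truth in $F_r$ of existential sentences of $L_{F_r}$;
\item compatibility of finite systems of equations over $F_r$;
\item Hilbert's tenth problem over $k$.
\end{enumerate}
The reductions only copy the scalars of the input and introduce none other than $0$ and $\pm1$, so $k$ need not be computable.
\end{thm}

\begin{cor}\label{cor:rec}
Let $k$ be computable. In either language, the following are equivalent: the universal theory of $F$ is decidable; it has a recursive set of axioms; Hilbert's tenth problem over $k$ is decidable. In that case the axioms in Theorems \ref{thm:L} and \ref{thm:LF} are recursive.
\end{cor}

For example, problems 1--3 are NP-complete over a finite field and decidable over computable algebraically closed or real closed fields. Over $\mathbb Q$ they are equivalent to Hilbert's tenth problem over $\mathbb Q$, for which a negative solution is announced in \cite{OAI}. That undecidability passes from problem 4 to problem 3 goes back to Roman'kov \cite{Rom}, as noted in \cite{DKR2}. The converse fails for free Lie algebras of rank at least three, where equations are undecidable over every field \cite{KM}.

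\begin{thm}\label{thm:degree}
Let $G$ be a finitely generated metabelian Lie algebra over a computable field $k$. The universal theory of $G$ in $L_G$ is Turing equivalent to the universal theory with constants of the ring $C(G)$. In particular, if Hilbert's tenth problem over $k$ is decidable, then so is the universal theory of $G$ in both languages.
\end{thm}

\begin{thm}\label{thm:elem}
Let $G$ be a finitely generated metabelian Lie algebra over $k$.
\begin{enumerate}
\item If $k$ is finite, the elementary theory of $G$ in $L_G$ is decidable.
\item If $k$ is infinite and $G$ is infinite dimensional, then the elementary theory of $G$ in $L$ and its $\forall\exists$-theory in $L_G$ are undecidable. For $G=F$ the $\forall\exists$-theory in $L$ is undecidable as well.
\end{enumerate}
\end{thm}

The undecidability in part 2 holds in a finite sublanguage, so it makes sense for every infinite field.

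\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
We use Lemma \ref{lem:disc} and treat both versions together. In the version with constants all homomorphisms are $G$-homomorphisms.

\emph{Infinite fields.} Let $A$ be discriminated by $G$. Choose a finite metabelian presentation of $A$, with $n$ generators and relations $S$. Each solution $\xi$ of $S$ in $G$ gives a homomorphism $\phi_\xi:A\to G$. By Lemma \ref{lem:bound} there is a $d$ such that the $\phi_\xi$ with $\xi\in(G_{\le d})^n$ discriminate $A$. These $\xi$ form a closed subset, in the classical Zariski topology, of a finite dimensional space over $k$. One of its finitely many irreducible components, say $X$, already discriminates $A$. For $u\in A$ the function $\xi\mapsto\phi_\xi(u)$ on $X$ is polynomial, that is, it belongs to $G\otimes k[X]$. This defines the required embedding.

Conversely, a finitely generated subalgebra of $G\otimes k(X)$ lies in $G\otimes k[X][h^{-1}]$ for some $h\ne0$. Since $k[X]$ is a domain, this algebra is discriminated by the evaluations at the points of $X$ where $h\ne0$.

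\emph{Finite fields.} Let $A$ be discriminated by $G$. Since $G/M_1$ is finite, the homomorphisms $A\to G$ fall into finitely many classes modulo $M_1$, and one class discriminates $A$. Fix $\phi$ in this class. The class is $\phi+H$, where $H$ consists of the linear maps $\eta:A\to M_1$ with
\[
\eta[u,v]=\eta(u)\overline{\phi v}-\eta(v)\overline{\phi u},
\]
and with $\eta(G)=0$ in the version with constants. Evaluation at generators of $A$ embeds the $R$-module $H$ in a finite power of $M_1$. So $H$ has finitely many generators $\eta_1,\dots,\eta_s$. The map $(\phi,\eta_1,\dots,\eta_s)$ is a homomorphism $A\to G\ltimes M_1^s$. Its kernel is killed by every member of $\phi+H$ and is therefore zero.

Conversely, each $f\in R^s$ gives a $G$-homomorphism $(u,z_1,\dots,z_s)\mapsto u+\sum z_if_i$ from $G\ltimes M_1^s$ to $G$. Since non-zero submodules of $M_1$ are infinite, the set of $f$ which kill a given non-zero element is empty or a coset of a subgroup of infinite index in $R^s$. By B.~H.~Neumann's lemma \cite{Neu}, a group is not a finite union of such cosets. So these homomorphisms discriminate $G\ltimes M_1^s$.
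\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:L} and \ref{thm:LF}]
The axioms hold in $F$ by Lemma \ref{lem:true}. A finitely generated $\Psi$-algebra lies in $\ucl(F)$ by Lemma \ref{lem:Psi} and Theorem \ref{thm:struct}. A finitely generated $\Psi'$-algebra lies in $\Fucl(F)$ by Lemmas \ref{lem:Psi'} and \ref{lem:disc}. A universal class is determined by its finitely generated members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Problems 1 and 3 are special cases of problem 2. Given an instance of problem 4, break it into equations of the forms $\gamma_1+\gamma_2=\gamma_3$, $\gamma_1\gamma_2=\gamma_3$ and $\gamma=\mathrm{const}$, and apply Lemma \ref{lem:free}. With the parameters $a_1,a_2$ we obtain an instance of problem 3. Quantifying the parameters existentially, subject to $[u_1,u_2,u_1,u_2]\ne0$, we obtain an instance of problem 1.

It remains to reduce 2 to 4. Let $\theta(x)$ be quantifier-free of length $\ell$, and put $d'=(c\ell^2)^{2^r}+2\ell+1$. By Lemma \ref{lem:bound}, if $\theta$ is satisfiable, it has a solution at which all subterms are vectors in $R^r$ of degree at most $d'$. For every subterm introduce $r\binom{d'+r}{r}$ unknowns over $k$ for the coefficients of its value. Write that each $\partial x_i$ is a linear form, that the generators have their prescribed values, and that the value of each subterm is computed correctly from its immediate subterms. These are linear and quadratic equations.

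For an atomic subformula $f=0$, where $f$ has coefficients $c_j$, add unknowns $\varepsilon,c_j'$ and the equations
\[
\varepsilon c_j=0\ \text{ for all }j,\qquad 1-\varepsilon=\sum_jc_jc_j'.
\]
They are always solvable, and they force $\varepsilon=1$ if $f=0$ and $\varepsilon=0$ otherwise. Express negation and conjunction by $1-\varepsilon$ and $\varepsilon\varepsilon'$, and require $\theta$ to have the value $1$. The resulting system is consistent exactly when $\theta$ is satisfiable. Since $r$ is fixed, it is produced in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
The first and third conditions are equivalent by Theorem \ref{thm:poly}. If they hold, the side conditions in $\Psi4$ and $\Psi'4$ are decidable, being universal statements about $k$. Conversely, recursive axioms make the true universal sentences recursively enumerable, and the false ones are enumerated by searching $F$ for counterexamples.
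\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The universal theory of $C$ reduces to that of $G$ by Lemma \ref{lem:scalars}. It reduces to Hilbert's tenth problem over $k$ by taking coordinates. It remains to decide, given the existential theory of $C$, whether a finite conjunction of equations and inequations in unknowns $x_i$ has a solution in $G$. For finite $k$ this follows from part 1 of Theorem \ref{thm:elem}, proved independently below. So let $k$ be infinite.

By Lemma \ref{lem:bound} we can compute $d$ such that, if there is a solution, there is one at which all subterms lie in $G_{\le d}$. Name every subterm which is a bracket by a new unknown $y_j$ ranging over $M$. We obtain conditions
\[
y_j=[\Lambda,\Lambda'],\qquad \Lambda=0,\qquad \Lambda\ne0,
\]
where each $\Lambda,\Lambda'$ is a $k$-linear combination of unknowns plus a constant. Simplify them as follows.
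\begin{itemize}
\item While some equation $\Lambda=0$ involves an $x_i$, solve it for $x_i$ and substitute everywhere.
\item If $Z\ne0$, delete the inequations which still involve an $x_i$. Indeed, adding central elements to the $x_i$ does not affect the other conditions. Each deleted inequation excludes at most a proper affine subspace of such shifts, and $k$ is infinite.
\item A condition $\Lambda=0$ or $\Lambda\ne0$ which involves no $x_i$ and whose constant is outside $M$ is decided at once.
\end{itemize}
Every remaining condition is an equation or inequation in $M$ or in $G/Z$. It depends only on the $y_j\in M$ and the classes of the $x_i$ in $G/Z$.

Write each $x_i$ as a combination of a basis of $G_{\le d}$, and each $y_j$ as a combination of a basis of $M\cap G_{\le d}$, with unknown coefficients in $C$. By the choice of $d$ this preserves solvability. By Lemma \ref{lem:scalars}, every condition takes the form $p\in U$ or $p\notin U$. Here $p$ is a tuple of polynomials in the new unknowns, and $U\subseteq C^m$ is the module of relations between $m$ given elements of $M$ or $G/Z$. We can compute $U$. Indeed, $k$-linear relations in $M$ are computable by Hermann's theorem, and $u\mapsto([u,g_i])_i$ embeds $G/Z$ in $M^l$.

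Membership in $U$ is an existential condition over $C$. To express non-membership, take a composition series $U=U_0\subset\dots\subset U_s=C^m$ and elements $e_j\in U_j\setminus U_{j-1}$. Such a series is computable: a fixed composition series of $C$ gives one of $C^m$, to whose terms we add $U$, dropping repetitions. Since the factors are simple,
\[
p\notin U\iff\bigvee_j\ \exists\gamma\in C\ \ (\gamma p-e_j\in U_{j-1}).
\]
We have obtained an equivalent existential sentence about $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elem}]
\emph{Finite fields.} Split each variable into its linear part and its part in $M$. Quantifiers over linear parts become finite conjunctions and disjunctions. By (\ref{eq:split}), a sentence of $L_G$ becomes a sentence, with constants, about the $R$-module $M$.

Recall that a positive primitive (pp) formula is an existentially quantified linear system. The Baur--Monk theorem \cite[Chapter 2]{Prest} states that, modulo the axioms of $R$-modules, every formula is equivalent to a Boolean combination of pp formulas and sentences $|\varphi/(\varphi\wedge\psi)|\ge m$, where $\varphi,\psi$ are pp formulas in one variable. We can find this combination by enumerating proofs.

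By Hermann's theorem we can evaluate pp formulas at given elements of $M$ and compute generators of $\varphi(M)$. Let $Q=\varphi(M)/(\varphi\wedge\psi)(M)$. Let $Q_j\subseteq Q$ be the span of the products of these generators with $R_{\le j}$. The finite spaces $Q_j$ increase strictly until they reach $Q$. So $|Q|\ge m$ if and only if $|Q_m|\ge m$, and this can be checked. Part 1 follows.

\emph{Infinite fields.} We shall construct an infinite field $K$ and a map $z\mapsto f_z$ from $M$ to the field of rational functions $K(\tau)$ such that:
\begin{itemize}
\item[(a)] $K$ is interpreted in $G$, with its domain, operations, equality and inequality all given by existential formulas;
\item[(b)] no $f_z$ has a pole in $K$, and every $\tau^n$, $n\ge0$, is some $f_z$;
\item[(c)] the relation $f_z(\beta)=\gamma$ is existentially definable.
\end{itemize}
The formulas will use the Lie ring operations and finitely many parameters.

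Suppose this is done. Let $f=f_z$ satisfy $f(1)=1$ and $f(\beta\gamma)=f(\beta)f(\gamma)$ for all $\beta,\gamma\in K$. For $\beta\ne0$ we then have $f(\beta)\ne0$ and $f(\beta\tau)=f(\beta)f(\tau)$. So the finite set of zeros and poles of $f$ in the algebraic closure of $K$ is invariant under the infinite group $K^*$. Hence $f=\tau^n$ for some $n\ge0$. For monomials $f_i=\tau^{n_i}$, the relations $n_1=1$, $n_3=n_1+n_2$ and $n_3=n_1n_2$ say respectively that, for all $\beta\in K$,
\[
f_1(\beta)=\beta,\qquad f_3(\beta)=f_1(\beta)f_2(\beta),\qquad f_3(\beta)=f_1(f_2(\beta)).
\]
By (a) and (c), all these conditions on elements of $M$ are universal. Thus the solvability of a Diophantine equation in $\mathbb N$ is effectively expressed by an $\exists\forall$-sentence. This problem is undecidable \cite{Mat}, and so is the $\forall\exists$-theory in $L_G$.

We have also interpreted $(\mathbb N,+,\cdot)$ with parameters. Consider the arithmetical sentences which hold for every choice of parameters that interprets a model of Robinson's finitely axiomatised arithmetic. They form a consistent extension of that theory, hence an undecidable one \cite{TMR}. Membership in it reduces to the theory of $G$ in $L$, which is therefore undecidable.

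We now construct $K$ and $f_z$. The space $M$ is an infinite dimensional, finitely generated module over $B=C[t_1,\dots,t_r]$. So there is a prime $\mathfrak q\supseteq\Ann_BM$ such that $B/\mathfrak q$ has Krull dimension one. The image $K$ of $C$ in $B/\mathfrak q$ is a finite dimensional domain, hence a field. Condition (a) follows from Lemma \ref{lem:scalars}, since ideals of $C$ are finitely generated and non-zero elements of $K$ are invertible.

By Noether normalisation there is $\tau\in B$ such that $B/\mathfrak q$ is finite over the polynomial ring $K[\tau]$. The module $M/M\mathfrak q$ has $\mathfrak q$ in its support, so it is a finitely generated $K[\tau]$-module of positive rank. Choose an epimorphism from it onto $K[\tau]$, and let $f_z$ be the image of $z\in M$. Then (b) holds. Choose $z_0,\dots,z_s\in M$ which generate $M/M\mathfrak q$ over $K[\tau]$, with $f_{z_0}=1$ and $f_{z_i}=0$ for $i>0$. Representing $\beta,\gamma$ by elements of $C$, we have
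\begin{equation}\label{eq:eval}
f_z(\beta)=\gamma\iff z\in\gamma z_0+\sum_{i>0}Cz_i+M(\tau-\beta)+M\mathfrak q.
\end{equation}
The right-hand side is existential by Lemma \ref{lem:scalars}. This proves (c).

\emph{Removing the constants for $G=F$.} Take parameters $u_1,\dots,u_r$ which are linearly independent modulo $F'$, so that $[u_1,u_2,u_1,u_2]\ne0$. Put $K=k$, $\tau=\bar u_1$ and $\mathfrak q=(\bar u_2-1,\bar u_3,\dots,\bar u_r)$. After inverting $\bar u_2$ the map $\partial$ is split surjective. So $F'/F'\mathfrak q$ is a free $k[\tau]$-module of rank $r-1$. Take further parameters $z_0,\dots,z_{r-2}\in F'$ which, for every $\beta\in k$, are linearly independent modulo $F'(\tau-\beta)+F'\mathfrak q$. Such parameters exist. By Lemma \ref{lem:free}, all the requirements on the parameters are expressed by one universal formula.

For any such choice, the determinant of the $z_i$ in a basis of $F'/F'\mathfrak q$ has no root in $k$. So the class of $z\in F'$ is a unique combination of the $z_i$ with coefficients in $k(\tau)$, and these have no poles in $k$. Let $f_z$ be the coefficient of $z_0$. Then (b) and (\ref{eq:eval}) hold, and Lemma \ref{lem:free} gives (a) and (c) uniformly in the parameters. Quantifying the parameters existentially, we obtain $\exists\forall$-sentences without constants.
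\end{proof}

\section{Irreducible Algebraic Sets and Dimension}\label{sec:5}

In this section $k$ is infinite.

\subsection{Classification of Irreducible Algebraic Sets}

Let $X$ be a $k$-variety and $p\in(G\otimes k(X))^n$. Thus $p$ is a rational map from $X$ to a finite dimensional subspace of $G^n$. Let $Y(p)\subseteq G^n$ be the algebraic set defined by all the equations over $G$ that $p$ satisfies.

\begin{thm}\label{thm:sets}
The irreducible algebraic subsets of $G^n$ are exactly the sets $Y(p)$. The set $Y(p)$ is the Zariski closure of the set of values of $p$, and its coordinate algebra is the subalgebra $\langle G,p\rangle$ of $G\otimes k(X)$.
\end{thm}
\begin{proof}
The values of $p$ lie in $Y(p)$. Any finitely many terms which are non-zero at $p$ are simultaneously non-zero at some value of $p$. Hence the terms vanishing on $Y(p)$ are those vanishing at $p$, the set $Y(p)$ is irreducible, and the values of $p$ are dense in it. Conversely, if $Y$ is irreducible, then Theorem \ref{thm:struct} gives a $G$-embedding of $\Gamma(Y)$ in some $G\otimes k(X)$. Take for $p$ the image of the tuple of coordinate functions.
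\end{proof}

The next example is modelled on the bounded algebraic sets of \cite{DR}. It shows that the fields $k(X)$ cannot be avoided.

\begin{expl}
Let $X\subseteq k^n$ be a $k$-variety with coordinate functions $\xi_i$, and let $p=(\xi_1a_1,\dots,\xi_na_1)$. Let $K$ be a field extension of $k$. By Lemma \ref{lem:free}, an $F$-embedding of $\langle F,p\rangle$ in $F\otimes K$ sends $\xi_ia_1$ to some $\xi'_ia_1$ with $\xi_i'\in K$. For a homogeneous polynomial $h$ we have $w\cdot h(a_1,p)=w\,t_1^{\deg h}h(1,\xi)$. So $\xi$ and $\xi'$ satisfy the same polynomial equations over $k$, and $k(X)$ embeds in $K$.
\end{expl}

\subsection{Dimension}

The \emph{dimension} of an irreducible algebraic set $Y$ is the supremum of the lengths $m$ of chains $Y=Y_0\supsetneq\dots\supsetneq Y_m$ of non-empty irreducible algebraic sets. For free metabelian and free solvable groups it was estimated in \cite{Rem,MR}. The space $F^n$ is irreducible, since finitely many non-zero polynomial maps on a vector space over an infinite field are simultaneously non-zero at some point.

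For an irreducible $Y\subseteq F^n$, apply Lemma \ref{lem:domain} to $A=\Gamma(Y)$ with $b=a_1$, and put
\[
e(Y)=\trdeg_kE-r,\qquad \rho(Y)=\dim_EN_E-(r-1).
\]
The ring $D$ is generated over $R$ by $n$ elements. The space $N_E$ is spanned by the independent elements $w_2,\dots,w_r$ and $n$ others. So $e(Y)$ and $\rho(Y)$ lie between $0$ and $n$. Over a finite field one has $e(Y)=0$ and $\dim Y=\rho(Y)$ by \cite[\S5]{DKR2}.

\begin{thm}\label{thm:dim}
Over an infinite field, $\dim F_r^n=n(n+1)$ for all $r\ge2$ and $n\ge1$. Every irreducible algebraic set $Y\subseteq F_r^n$ satisfies
\[
\dim Y\le(n+1)\,e(Y)+\rho(Y),
\]
and equality is attained for every pair $(e,\rho)$ with $0\le e<n$ and $0\le\rho\le n$.
\end{thm}
\begin{proof}
\emph{Upper bounds.} Let $Y_2\subsetneq Y_1$ be irreducible, and mark the objects attached to $Y_i$ by the index $i$. Restriction gives an $F$-epimorphism $\pi:A_1\to A_2$ with non-zero kernel. It induces an epimorphism $\pi_*:D_1\to D_2$, defined by $\pi(wf)=w\pi_*(f)$. If $\pi_*$ is not injective, then $e(Y_2)<e(Y_1)$. If it is injective, then $e(Y_2)=e(Y_1)$ and $\pi^{-1}(N_2)=N_1$. In that case $N_2$ is a proper quotient of the torsion free module $N_1$, so $\rho(Y_2)<\rho(Y_1)$. Thus $(n+1)e+\rho$ strictly decreases along a chain, which proves the displayed bound.

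Suppose that $e(Y_1)=n$ and $e(Y_2)=n-1$. Then $D_1$ is a polynomial ring and $P=\ker\pi_*$ has height one, so $(D_1)_P$ is a discrete valuation ring. The module $A_i'$ is finitely generated, and it has the same rank as $N_i$ because $N_i\bar a_1\subseteq A_i'\subseteq N_i$. The localisation of $A_1'$ at $P$ is free and maps onto $A_2'\otimes_{D_2}E_2$. Hence $\rho(Y_2)\le\rho(Y_1)$.

It follows that a chain has at most $n+2$ members with $e\ge n-1$. It has at most $n+1$ members for each of the $n-1$ smaller values of $e$. So it has at most $n^2+n+1$ members, and $\dim F^n\le n(n+1)$.

\emph{Lower bounds.} Let $K=k(s_1,\dots,s_n,z_1,\dots,z_n)$ be a field of rational functions. For $\alpha,\beta\in K^n$ put $Y(\alpha,\beta)=Y(p)$, where $p_i=\alpha_ia_1+\beta_iw$. For this set $E=k(\alpha)(t_1,\dots,t_r)$, and $N_E$ is spanned by $w_2,\dots,w_r$ and the $\beta_iw$. Therefore
\begin{equation}\label{eq:inv}
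e=\trdeg_kk(\alpha),\qquad
\rho+1=\dim_{k(\alpha)}\operatorname{span}(1,\beta_1,\dots,\beta_n).
\end{equation}
By (\ref{eq:split}), an equation $f(p)=0$ over $F$ is equivalent to finitely many relations
\begin{equation}\label{eq:rel}
c_0(\alpha)+c_1(\alpha)\beta_1+\dots+c_n(\alpha)\beta_n=0,
\end{equation}
where the $c_i$ are polynomials over $k$ depending only on $f$. So $Y(\alpha',\beta')\subseteq Y(\alpha,\beta)$ whenever every relation (\ref{eq:rel}) satisfied by $(\alpha,\beta)$ is satisfied by $(\alpha',\beta')$.

Choose an integer $\nu>n$ which is non-zero in $k$, and put $s_0=0$. For $0\le j<n$ and $0\le m\le n$ define the $n$-tuples
\begin{align*}
\alpha^{(j)}&=(s_1^\nu,\dots,s_j^\nu,\,0,\dots,0,\ s_1^{\nu+1}+\dots+s_j^{\nu+1}),\\
\beta^{(j,m)}&=(z_1,\dots,z_m,\ s_j^{m+1},\dots,s_j^n),
\end{align*}
and let $Y_{j,m}=Y(\alpha^{(j)},\beta^{(j,m)})$. Over $k(s_1^\nu,\dots,s_j^\nu)$, the last entry of $\alpha^{(j)}$ has the $\nu^j$ distinct conjugates $\sum\zeta_is_i^{\nu+1}$, where $\zeta_i^\nu=1$. Hence $k(\alpha^{(j)})=k(s_1,\dots,s_j)$. By (\ref{eq:inv}), $e(Y_{j,m})=j$ and $\rho(Y_{j,m})=m$. In particular these sets are distinct, and none of them is $F^n$, since they all satisfy $[x_1,a_1]\cdot h(a,x)=0$ for a non-zero polynomial $h$ expressing that $e<n$.

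The substitution $z_m\mapsto s_j^m$ shows that $Y_{j,m-1}\subseteq Y_{j,m}$. We claim that also $Y_{j-1,n}\subseteq Y_{j,0}$ for $j\ge1$. A relation (\ref{eq:rel}) for $(\alpha^{(j)},\beta^{(j,0)})$ reads
\[
\sum_{i=0}^nc_i(\alpha^{(j)})\,s_j^i=0.
\]
Modulo $s_j^\nu$ we have $\alpha^{(j)}\equiv\alpha^{(j-1)}$, and $\alpha^{(j-1)}$ does not involve $s_j$. Since $\nu>n$, it follows that $c_i(\alpha^{(j-1)})=0$ for all $i$. The relation therefore holds for $\alpha^{(j-1)}$ and any $\beta$, which proves the claim. We obtain the chain
\[
F^n\supsetneq Y_{n-1,n}\supsetneq\dots\supsetneq Y_{n-1,0}\supsetneq Y_{n-2,n}\supsetneq\dots\supsetneq Y_{0,0}
\]
of length $n(n+1)$. Its part starting at $Y_{j,m}$ has length $(n+1)j+m$.
\end{proof}

\end{document}
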